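\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{{\bf g}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large On Finsler Manifolds of Constant S-Curvature\\
without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a rigidity theorem for Finsler metrics without conjugate points on compact
manifolds of any dimension $n\geq 2$. Suppose that the fundamental group is Gromov
hyperbolic or, more generally, has an asymptotic cone with a cut point. We show that
every $C^1$ first integral of the geodesic flow is constant. It follows that the metric
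is Riemannian if it has constant S-curvature, and that in any case it is determined by
its geodesics up to a scaling and a closed $1$-form. We also construct a smooth
non-Riemannian metric of zero S-curvature on every compact surface.
\end{abstract}

\section{Introduction}

The Cartan torsion measures how far a Finsler metric is from being Riemannian, and the
Bianchi identities tie its variation along geodesics to the flag curvature. On a compact
manifold this leads to rigidity. Akbar-Zadeh \cite{AZ} proved that a metric of constant
negative flag curvature is Riemannian. Mo and Shen \cite{MS} treated negatively curved
metrics of scalar curvature in dimension $n\geq3$. They found a torsion which solves a
homogeneous equation of Jacobi type along every geodesic. A non-zero solution grows,
while compactness keeps the torsion bounded, so it vanishes. By the same principle, Shen
\cite{Sh2} proved that a compact negatively curved manifold of constant S-curvature is
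Riemannian.

A natural problem is whether such rigidity needs the sign of the curvature, or only the
absence of conjugate points and a fundamental group like that of a negatively curved
manifold. For surfaces of genus at least two, Foulon and Ruggiero \cite{FR} showed that
the sign is not needed. In higher dimensions, the best results known to us are those of
Garc\'{\i}a, Gomes and Ruggiero \cite{GGR}. They obtain rigidity for metrics of constant
S-curvature without conjugate points when the Green bundles are continuous, there is a
hyperbolic closed geodesic, and either the metric is real analytic or the universal cover
is a uniform visibility manifold.

We solve the problem in every dimension with no dynamical assumption. A finitely
generated group is called {\it wide} if none of its asymptotic cones has a cut point.
Infinite Gromov hyperbolic groups are not wide, since their cones are real trees. Nor are
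acylindrically hyperbolic groups \cite{DMS}\cite{Si}.

\begin{thm}\label{thm1}
Let $(M,F)$ be a compact Finsler manifold of dimension $n\geq 2$ without conjugate
points. Suppose that $\pi_1(M)$ is not wide, for instance that it is Gromov hyperbolic.
If $F$ has constant S-curvature or, more generally, if its mean Berwald curvature is
parallel along geodesics, then $F$ is Riemannian.
\end{thm}

Uniform visibility makes the fundamental group hyperbolic (see \cite{CGR}). Thus Theorem
\ref{thm1} contains the visibility case of \cite{GGR}, and it removes the assumptions on
visibility, Green bundles and closed geodesics. It also contains the theorem of
\cite{FR}. It does not contain the real analytic case of \cite{GGR}, where no condition
is placed on the fundamental group.

Among the manifolds which carry a Riemannian metric of non-positive curvature, the
topological hypothesis is exactly the right one.

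\begin{thm}\label{thm2}
Let $(M,g)$ be a compact Riemannian manifold of non-positive sectional curvature and
dimension $n\geq2$. Then $g$ has rank one if and only if every Finsler metric on $M$ of
constant S-curvature without conjugate points is Riemannian.
\end{thm}

The hypothesis on conjugate points cannot be omitted either.

\begin{thm}\label{thm3}
Every compact surface carries a $C^\infty$ non-Riemannian Finsler metric of zero
S-curvature.
\end{thm}

The flag curvature of these metrics depends only on the base point. Paternain \cite{Pa}
proved that a real analytic metric with this property on a compact surface of negative
Euler characteristic is Riemannian. Theorem \ref{thm3} shows that his result fails for
smooth metrics.

Theorem \ref{thm1} comes from a statement about the geodesic flow itself: under the same
hypotheses on conjugate points and on $\pi_1(M)$, {\it every $C^1$ first integral is
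constant} (Theorem \ref{thmfirst}). This appears to be new even for Riemannian metrics,
where it says that the only Killing tensors are the multiples of powers of the metric.
The usual route to such a statement is topological transitivity \cite{Eb1}\cite{CGR}.
That route needs geodesic rays to diverge, which to our knowledge is unproved in
dimension $n\geq 3$; see \cite{CKW}. We use the argument of Mo and Shen instead. The
gradient of a first integral is a bounded solution of the Jacobi equation. Without a sign
on the curvature such a solution need not vanish, but it obeys a uniform estimate. The
estimate lets us shorten broken geodesics by a definite proportion, and this is
impossible across a cut point.

Two further consequences are the following.

\begin{cor}\label{cor1}
Let $(M,F)$ be a compact Finsler manifold of dimension $n\geq2$ without conjugate points
such that $\pi_1(M)$ is not wide. If $F$ is weakly Landsbergian or weakly Berwaldian,
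then it is Riemannian.
\end{cor}

For negatively curved metrics of scalar curvature in dimension $n\geq 3$ this is in
\cite{MS}. The weakly Landsbergian case in negative curvature is due to Wu \cite{Wu}.

\begin{cor}\label{cor2}
Let $(M,F)$ be a compact Finsler manifold of dimension $n\geq2$ without conjugate points
such that $\pi_1(M)$ is not wide. A Finsler metric $\bar F$ has the same oriented
geodesics as $F$ if and only if $\bar F=cF+\beta$, where $c>0$ is a constant and $\beta$
is a closed $1$-form.
\end{cor}

Lang \cite{La} reached the same conclusion for real analytic metrics on compact surfaces
of negative Euler characteristic.

When $\pi_1(M)$ is wide, one may ask whether a metric of constant S-curvature without
conjugate points must be a Berwald metric. We do not answer this, even for tori of
dimension $n\geq3$.

\section{Preliminaries}

Manifolds are connected and have no boundary. Finsler metrics are $C^\infty$ and strongly
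convex on $TM\setminus\{0\}$, and need not be reversible. The standard facts recalled
here can be found in \cite{BCS}\cite{Sh1}.

Let $\g_y$ be the fundamental form, with components $g_{ij}=\frac12[F^2]_{y^iy^j}$. Write
the spray as
\[ {\bf G}=y^i\frac{\pa}{\pa x^i}-2G^i\frac{\pa}{\pa y^i},
\qquad N^i_j:=\frac{\pa G^i}{\pa y^j}. \]
A {\it first integral} is a function on the unit sphere bundle $SM$ which is invariant
under the geodesic flow. A tensor $T_{jk}(x,y)$ is {\it parallel along geodesics} if
\be
{\bf G}(T_{jk})-N^m_jT_{mk}-N^m_kT_{jm}=0, \label{par}
\ee
and similarly for other types. Both $g_{jk}$ and $F_{y^jy^k}$ have this property.

Let $B_x=\{y: F(x,y)\leq 1\}$, and let $\mu(x)={\rm Vol}(\mathbb B^n)/{\rm Vol}(B_x)$ be
the Busemann--Hausdorff density in local coordinates. The {\it distortion} and the
{\it S-curvature} are
\[ \tau:=\ln\frac{\sqrt{\det(g_{ij})}}{\mu},\qquad
{\bf S}:={\bf G}(\tau)=N^m_m-y^m\frac{\pa\ln\mu}{\pa x^m}. \]
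The {\it mean Cartan torsion} is $I_k=\tau_{y^k}$, and its rate of change along geodesics
is the {\it mean Landsberg curvature} $J_k$. The {\it mean Berwald curvature} is
$E_{jk}=\frac12{\bf S}_{y^jy^k}$. The metric is {\it weakly Landsbergian} if $J_k=0$ and
{\it weakly Berwaldian} if $E_{jk}=0$. It has {\it constant S-curvature} if
${\bf S}=cF$ for a constant $c$. In that case $E_{jk}=\frac c2F_{y^jy^k}$ is parallel
along geodesics.

\begin{lem}\label{lemDe}{\rm (Deicke \cite{De})}
A Finsler metric is Riemannian if and only if $I_k=0$.
\end{lem}

We also need the following known fact.

\begin{lem}\label{lemS}
If ${\bf S}$ is linear in $y$, then ${\bf S}=0$.
\end{lem}
{\it Proof}: We have ${\bf S}_{y^k}=\pa N^m_k/\pa y^m-\pa\ln\mu/\pa x^k$. The vector
field $\pa/\pa x^k-N^m_k\,\pa/\pa y^m$ preserves $F$, so
\[ \frac{\pa}{\pa x^k}{\rm Vol}(B_x)=-\int_{B_x}\frac{\pa N^m_k}{\pa y^m}\,dy. \]
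Hence $\int_{B_x}{\bf S}_{y^k}\,dy=0$. If ${\bf S}_{y^k}$ does not depend on $y$, it must
vanish.
\qed

\bigskip
The contracted Bianchi identity used in \cite{MS} can be written as follows \cite{Sh2}:
\be
J_{k|m}y^m+I_mK^m_{\ \ k}={\bf S}_{\cdot k|m}y^m-{\bf S}_{|k}. \label{MSeq}
\ee
Here $K^m_{\ \ k}$ is the Riemann curvature, and the bar and the dot denote horizontal
and vertical derivatives. So for constant S-curvature, the mean Cartan torsion is a
Jacobi field along every geodesic. On a surface the right side of (\ref{MSeq}) is
$-F^2{\bf K}_{\cdot k}$, where ${\bf K}$ is the flag curvature. It vanishes exactly when
${\bf K}$ depends only on the base point.

Along a unit speed geodesic $\sigma$, write $\la\cdot,\cdot\ra$ and $|\cdot|$ for
$\g_{\dot\sigma}$ and its norm, and a prime for the covariant derivative. A field is
{\it normal} if it is orthogonal to $\dot\sigma$. Jacobi fields solve
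$W''+{\bf K}_{\dot\sigma}(W)=0$. The contact hyperplane of $SM$ at $\dot\sigma(t)$ is
identified with the pairs of normal vectors. Under this identification, the differential
of the geodesic flow sends $(W(0),W'(0))$ to $(W(t),W'(t))$. The Wronskian
\[ \Omega(V,W):=\la V,W'\ra-\la V',W\ra \]
does not depend on $t$, and it is non-degenerate on normal Jacobi fields. The index form
is
\[ {\cal I}(U,Z):=\int\Big\{\la U',Z'\ra-\la{\bf K}_{\dot\sigma}(U),Z\ra\Big\}dt. \]

Suppose that $M$ is compact and has no conjugate points. Then ${\cal I}$ is non-negative
on piecewise smooth normal fields which vanish at both ends of an interval. Consequently
a normal Jacobi field minimizes ${\cal I}$ among normal fields with the same boundary
values. On the universal cover $\tM$, any two distinct points are joined by a unique
geodesic, which depends smoothly on them. Every geodesic of $\tM$ is minimizing, and the
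distance $d$ is smooth off the diagonal.

Finally, let $d_0$ be the distance on $\tM$ of a Riemannian metric lifted from $M$. The
ratio $d/d_0$ is bounded above and away from zero. Choose a non-principal ultrafilter
$\omega$, scales $\lambda_k\to\infty$ and points $o_k\in\tM$. The {\it asymptotic cone}
${\cal C}$ consists of the sequences $(x_k)$ with $d_0(o_k,x_k)/\lambda_k$ bounded. Its
distance is $\lim_\omega d_0(x_k,y_k)/\lambda_k$, and sequences at distance zero are
identified. Up to bi-Lipschitz homeomorphism, these are the asymptotic cones of
$\pi_1(M)$. A point $z$ is a {\it cut point} if ${\cal C}\setminus\{z\}$ is disconnected.

\section{Proof of Theorem \ref{thm1}}

The main step is the following more general result.

\begin{thm}\label{thmfirst}
Let $(M,F)$ be a compact Finsler manifold of dimension $n\geq2$ without conjugate points.
If the geodesic flow has a non-constant $C^1$ first integral, then $\pi_1(M)$ is wide.
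\end{thm}

Fix a $C^1$ first integral $f$ and lift it to $S\tM$. For distinct points $x,z\in\tM$,
let $f(x,z)$ be the value of $f$ on the geodesic from $x$ to $z$.

Our first lemma takes the place of the exponential growth estimate in \cite{MS}. It is a
quantitative form of the fact that bounded Jacobi fields lie in the Green bundles
\cite{Eb2}.

\begin{lem}\label{lemgrad}
There is a constant $C$ such that, whenever $d(x,z)\geq1$, the differential of
$f(x,\cdot)$ at $z$ satisfies
\be
\big|d_zf(x,z)(u)\big|\leq\frac{C\,F(u)}{\sqrt{d(x,z)}},\qquad u\in T_z\tM. \label{grad}
\ee
\end{lem}
{\it Proof}: Let $\sigma$ be the unit speed geodesic with $\sigma(0)=x$ and
$\sigma(r)=z$, where $r\geq1$. For a normal Jacobi field $W$, the number
$df(W(t),W'(t))$ does not depend on $t$, because $f$ is invariant. Hence there is a
unique normal Jacobi field $V$ along $\sigma$ such that
\[ df\big(W(t),W'(t)\big)=\Omega(V,W)\qquad\mbox{for all } W. \]
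Thus $V$ is the vertical gradient of $f$ and $-V'$ is its horizontal gradient. (For
$f=\tau$, the field $V$ is the mean Cartan torsion, as in (\ref{MSeq}).) By compactness
there are constants $\Lambda$ and $\kappa$, independent of $\sigma$, with
\[ |V|\leq\Lambda,\qquad |V'|\leq\Lambda,\qquad \|{\bf K}_{\dot\sigma}\|\leq\kappa. \]

The function $f(x,\cdot)$ is constant along $\sigma|_{(0,\infty)}$, and the norms $F$ and
$|\cdot|$ are uniformly comparable. So we may assume that $u$ is normal. Let $W$ be the
Jacobi field with $W(0)=0$ and $W(r)=u$. It comes from a variation through unit speed
geodesics starting at $x$, so $d_zf(x,z)(u)=\Omega(V,W)$.

We compare two fields on $[0,2r]$ which vanish at both ends. The first is $P=\phi V$,
where $\phi(t)=1-|t-r|/r$. The second is
\[ Q(t):=\begin{cases} W(t), & 0\leq t\leq r,\\
(r+1-t)\,U(t), & r\leq t\leq r+1,\\
0, & r+1\leq t\leq 2r,\end{cases} \]
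where $U$ is the parallel field with $U(r)=u$. For any piecewise smooth normal field $Z$,
the Jacobi equation for $V$ and an integration by parts give
\be
{\cal I}(P,Z)=\int_0^{2r}\phi'\,\Big\{\la V,Z'\ra-\la V',Z\ra\Big\}dt. \label{IPZ}
\ee
Taking $Z=P$ and then $Z=Q$ in (\ref{IPZ}), we get
\[ {\cal I}(P,P)=\int_0^{2r}(\phi')^2|V|^2dt\leq\frac{2\Lambda^2}{r},\qquad
\big|{\cal I}(P,Q)-\Omega(V,W)\big|\leq\frac{2\Lambda|u|}{r}. \]
On $[0,r]$ the index of $W$ is at most that of $\max(t-r+1,0)\,U(t)$, which is at most
$(1+\kappa)|u|^2$. The index of $Q$ on $[r,2r]$ has the same bound. Hence
\[ {\cal I}(Q,Q)\leq2(1+\kappa)|u|^2. \]
Since ${\cal I}$ is non-negative, the Cauchy--Schwarz inequality applies to it. We obtain
\[ |\Omega(V,W)|\leq\Big\{\frac{2\Lambda\sqrt{1+\kappa}}{\sqrt r}
+\frac{2\Lambda}{r}\Big\}|u|, \]
and (\ref{grad}) follows.
\qed

\bigskip
The next lemma is a calibration argument. It rests on the constancy of $f$ on the
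gradient of a Busemann function. A related fact in weak KAM theory is that commuting
Hamiltonians have the same solutions \cite{Za}.

\begin{lem}\label{lemshort}
The function $f$ takes all of its values on each unit sphere $S_z\tM$. Moreover, there is
a constant $b>0$ such that for any three distinct points $x,z,y\in\tM$, with $s=d(x,z)$
and $t=d(z,y)$,
\be
d(x,y)\leq s+t-b\,\frac{st}{s+t}\,\big(f(x,z)-f(z,y)\big)^2. \label{short}
\ee
\end{lem}
{\it Proof}: Let $\sigma$ be a unit speed geodesic on which $f=a$. Put
$\rho_k=d(\sigma(-k),\cdot)$. For $q\neq\sigma(-k)$, let $Y_k(q)$ be the final velocity
of the unit speed geodesic from $\sigma(-k)$ to $q$. Then
\[ d\rho_k=\g_{Y_k}(Y_k,\cdot),\qquad f(Y_k(q))=f(\sigma(-k),q). \]
As $k\to\infty$, the function $\rho_k$ tends to infinity uniformly on compact sets.
Integrating (\ref{grad}) along a geodesic from $\sigma(0)$ to $q$, we conclude that
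\be
f(Y_k(q))\to a\qquad\mbox{uniformly for $q$ in compact sets.} \label{limit}
\ee
In particular, $f=a$ at any limit point of $Y_k(z)$ in $S_z\tM$. This proves the first
assertion.

For a unit vector $v$, the function $u\mapsto1-\g_v(v,u)$ on the unit sphere containing
$v$ is non-negative. By strong convexity it vanishes only at $u=v$, and that minimum is
non-degenerate. Since $f$ is Lipschitz and $M$ is compact, there is $b>0$ such that
\be
\g_v(v,u)\leq1-b\,\big(f(u)-f(v)\big)^2 \label{convex}
\ee
for all unit vectors $u,v$ at the same point.

Now take for $\sigma$ the geodesic with $\sigma(0)=x$ which passes on to $y$. Then
$\rho_k(y)-\rho_k(x)=d(x,y)$. Integrate $d\rho_k$ along the broken geodesic from $x$
through $z$ to $y$, apply (\ref{convex}) with $v=Y_k$, and let $k\to\infty$. By
(\ref{limit}),
\[ d(x,y)\leq s+t-b\,\Big\{s\,\big(f(x,z)-a\big)^2+t\,\big(f(z,y)-a\big)^2\Big\}. \]
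Minimizing the expression in braces over $a$ gives (\ref{short}).
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thmfirst}}: Suppose that some asymptotic cone
${\cal C}$ has a cut point $z=(z_k)$. We show that $f$ is constant.

Let $x=(x_k)$ and $y=(y_k)$ lie in different components of ${\cal C}\setminus\{z\}$. We
claim that
\be
\lim_\omega f(x_k,z_k)=\lim_\omega f(z_k,y_k). \label{cut}
\ee
The geodesics from $x_k$ to $y_k$, parametrized on $[0,1]$, define a Lipschitz path from
$x$ to $y$ in ${\cal C}$. This path must meet $z$. So there are points $z_k'$ on these
geodesics with $\lim_\omega d_0(z_k,z_k')/\lambda_k=0$. By the triangle inequality,
\[ \lim_\omega\frac{d(x_k,z_k)+d(z_k,y_k)-d(x_k,y_k)}{\lambda_k}=0. \]
Both $d(x_k,z_k)/\lambda_k$ and $d(z_k,y_k)/\lambda_k$ have finite positive limits along
$\omega$. Therefore (\ref{short}) implies (\ref{cut}).

Fix points $p=(p_k)$ and $q=(q_k)$ in different components of ${\cal C}\setminus\{z\}$.
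Let $a$ be any value of $f$. By Lemma \ref{lemshort} there are unit vectors $v_k$ at
$z_k$ with $f(v_k)=a$. Put $y_k=\exp_{z_k}(\lambda_kv_k)$. Then $f(z_k,y_k)=a$ and
$d(z_k,y_k)=\lambda_k$, so $y=(y_k)$ is a point of ${\cal C}\setminus\{z\}$. Its
component misses $p$ or $q$. By (\ref{cut}), $a$ equals $\lim_\omega f(p_k,z_k)$ or
$\lim_\omega f(q_k,z_k)$. Thus $f$ takes at most two values. Since $SM$ is connected, $f$
is constant.
\qed

\bigskip
To apply Theorem \ref{thmfirst}, we use the traces of a parallel Hessian as first
integrals. Integrals of this kind appear in \cite{FR}\cite{La}\cite{BCC}.

\begin{lem}\label{lemHess}
Suppose that every smooth first integral of $(M,F)$ is constant. Let $P$ be a smooth
function on $TM\setminus\{0\}$, positively homogeneous of degree one, such that
$P_{y^jy^k}$ is parallel along geodesics. Then $P=cF+\beta$ for a constant $c$ and a
$1$-form $\beta$.
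\end{lem}
{\it Proof}: The endomorphism $A^i_k=Fg^{ij}P_{y^jy^k}$ is $\g_y$-symmetric, annihilates
$y$, and is parallel along geodesics. The traces of its powers are smooth first
integrals, so its eigenvalues on $y^\perp$ are constant. Let $c$ be the smallest of them,
and put $\beta=P-cF$. The Hessian $\beta_{y^jy^k}$ is non-negative and has rank at most
$n-2$.

Fix $x$. The function $\beta$ is convex on every line of $T_xM$ which misses the origin,
and hence on every line by continuity. So it is the support function of a compact convex
set $D\subset T_x^*M$. For $y\neq0$, the differential $d\beta_y$ is the unique point of
$D$ at which $y$ attains its maximum.

If $D$ had interior points, $y\mapsto d\beta_y$ would map $S_xM$ onto $\pa D$, which has
positive $(n-1)$-dimensional measure. This contradicts the area formula, since the map
has rank at most $n-2$. Hence some $y\neq0$ is constant on $D$. By the uniqueness just
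noted, $D$ is a single point. Thus $\beta$ is linear in $y$.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm1}}: By Theorem \ref{thmfirst}, every smooth first
integral is constant. Lemma \ref{lemHess} applied to $P={\bf S}$ gives
${\bf S}=cF+\beta$.

The flow of ${\bf G}$ preserves the region $T=\{\frac12\leq F\leq1\}$ and the Liouville
measure $dx\,dp$, where $p_i=g_{ij}y^j$. Since ${\bf S}={\bf G}(\tau)$, we have
$\int_T{\bf S}\,dx\,dp=0$. In the coordinates $(x,p)$ we have
$y^i=\pa(\frac12F^2)/\pa p_i$, and $F$ is constant on each boundary component of a fiber
of $T$. By the divergence theorem, $y^i$ has zero integral over each fiber. Hence
$\int_T\beta\,dx\,dp=0$, and so $c=0$.

Now ${\bf S}$ is linear in $y$, and it vanishes by Lemma \ref{lemS}. Therefore $\tau$ is
a first integral, hence a constant. Then $I_k=\tau_{y^k}=0$, and $F$ is Riemannian by
Lemma \ref{lemDe}.
\qed

\bigskip
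\noindent{\it Proof of Corollary \ref{cor1}}: The weakly Berwaldian case is contained in
Theorem \ref{thm1}. If $J_k=0$, then $I_k$ is parallel along geodesics. So
$F^2g^{jk}I_jI_k$ is a first integral, and it is constant by Theorem \ref{thmfirst}. It
vanishes where $\tau$ attains its maximum on a unit sphere. Hence $I_k=0$, and Lemma
\ref{lemDe} applies.
\qed

\bigskip
\noindent{\it Proof of Corollary \ref{cor2}}: The metric $\bar F$ has the same oriented
geodesics as $F$ if and only if $P=\bar F$ satisfies the Euler--Lagrange equation along
them, that is,
\be
y^mP_{x^my^k}-2G^mP_{y^my^k}-P_{x^k}=0. \label{EL}
\ee
This equation is linear in $P$ and holds for $P=F$. For a $1$-form it says that the form
is closed. So the stated condition is sufficient.

Conversely, differentiate (\ref{EL}) with respect to $y^j$ and symmetrize in $j,k$. The
result is (\ref{par}) for $T_{jk}=P_{y^jy^k}$. By Theorem \ref{thmfirst} and Lemma
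\ref{lemHess}, $\bar F=cF+\beta$. Strong convexity of $\bar F$ gives $c>0$. Finally
$\beta$ satisfies (\ref{EL}), so it is closed.
\qed

\bigskip
For $P={\bf S}$, equation (\ref{EL}) says that the right side of (\ref{MSeq}) vanishes.
By the computation above, $E_{jk}$ is then parallel along geodesics. Thus Theorem
\ref{thm1} applies whenever the mean Cartan torsion is a Jacobi field along every
geodesic. In dimension two this is the case treated in \cite{FR}.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\noindent{\it Proof of Theorem \ref{thm2}}: If $g$ has rank one, then some closed
geodesic lifts to a geodesic which bounds no flat half-plane \cite{Ba}. Such a geodesic
produces cut points in the asymptotic cones \cite{KKL}\cite{DMS}. So Theorem \ref{thm1}
applies.

Suppose that the rank is at least two. By the rank rigidity theorem \cite{Ba}\cite{BS},
the universal cover is a Riemannian product or an irreducible symmetric space of rank at
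least two. In each case the $g$-unit sphere bundle of $M$ has a non-constant smooth
function $h$ which is invariant under parallel translation.
\begin{itemize}
\item If $g$ is flat, such a function exists because the holonomy group is finite.
\item If $g$ is not flat but has a Euclidean de Rham factor, take the squared length of
the Euclidean component of $y$.
\item For any other product, take $\sum|y_i|^4$, where the $y_i$ are the de Rham
components of $y$.
\item In the symmetric case, take ${\rm tr}\,{\bf K}_y^m$ for a suitable $m$. These traces
are not all constant, because the nullity of ${\bf K}_y$ varies with $y$.
\end{itemize}
After composing $h$ with a function of one variable, we may assume that it vanishes on a
non-empty open subset of each unit sphere. Following Szab\'o \cite{Sz}, put
\[ F(y)=|y|_g\,\big(1+\varepsilon h(y/|y|_g)\big). \]
For small $\varepsilon\neq0$ this is a Finsler metric preserved by the parallel
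translation of $g$. It therefore has the same spray as $g$. So it has no conjugate
points, and ${\bf S}=0$ by Lemma \ref{lemS}. It agrees with $|y|_g$ on an open set of
directions but not on all directions, so it is not Riemannian.
\qed

\bigskip
The metrics in Theorem \ref{thm3} are explicit. As in Zoll's construction of surfaces of
revolution with closed geodesics, they depend on a free function of one variable, and a
parity condition makes certain curves close up.

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}: Choose an embedded annulus in the surface,
with coordinates $(r,\theta)\in(-2,2)\times\R/2\pi\mathbb Z$. Let $A(r)$ be a smooth
function with $1\leq A\leq4$, with $A(0)=4$, and with $A=1$ for $|r|\geq1$. Let
$\varphi\not\equiv0$ be a smooth even function with compact support in $\{2<|u|<4\}$,
so small that
\[ |u\varphi(u)|<1,\qquad |u^2\varphi'(u)|<1. \]
For $t\in\R$ put
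\[ u:=A\sin t,\qquad m:=A\int_0^t\varphi'(A\sin s)\,ds. \]
Since $\varphi'$ is odd, $m$ is $2\pi$-periodic in $t$. In the frame
$(\pa_r,\pa_\theta)$, define a closed curve in each tangent plane by
\[ y(t):=\Big(\cos t,\ \frac{\sin t}{A}+\varphi(u)-m\cos t\Big). \]
Differentiation with respect to $t$ gives
$\dot y=\big(-\sin t,\ A^{-1}\cos t+m\sin t\big)$, and then
\be
\det(y,\dot y)=\frac{1+u\varphi(u)}{A}>0,\qquad
\det(\dot y,\ddot y)=\frac{1-u^2\varphi'(u)}{A}>0. \label{dets}
\ee
The first component of $y$ has exactly two zeros in a period, so the curve winds once
around the origin. By (\ref{dets}) it is a strongly convex oval. These ovals are the
indicatrices of a smooth Finsler metric $F$ on the annulus. Where $A\leq2$ we have
$F^2=dr^2+A^2d\theta^2$. Hence we can extend $F$ from the region $|r|\leq\frac32$ by a
Riemannian metric to the whole surface.

At the point $y(t)$ we have
\[ dF=\frac{\det(\,\cdot\,,\dot y)}{\det(y,\dot y)},\qquad
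\g_y(y,y)=1,\qquad \g_y(y,\dot y)=0,\qquad
\g_y(\dot y,\dot y)=\frac{\det(\dot y,\ddot y)}{\det(y,\dot y)}. \]
Thus $\det(g_{ij})=\det(\dot y,\ddot y)/\det(y,\dot y)^3$. Since $u\varphi(u)$ is odd,
the oval encloses the area $\frac12\int_0^{2\pi}\det(y,\dot y)\,dt=\pi/A$. So $\mu=A$,
and by (\ref{dets}),
\be
\tau=\frac12\ln\frac{1-u^2\varphi'(u)}{\big(1+u\varphi(u)\big)^3}. \label{tau}
\ee
On the annulus $F$ does not depend on $\theta$. Therefore the momentum
\[ dF(\pa_\theta)=\frac{u}{1+u\varphi(u)} \]
is constant along geodesics there. It is a strictly increasing function of $u$, with
derivative $(1-u^2\varphi')/(1+u\varphi)^2$. Hence $u$ is constant along geodesics in the
annulus, and by (\ref{tau}) so is $\tau$. Where $F$ is Riemannian, $\tau=0$. It follows
that ${\bf S}=0$ on the whole surface.

Finally, at $r=0$ the variable $u$ takes every value in $[-4,4]$. At a value where
$|\varphi|$ is largest we have $\varphi'(u)=0$ and $u\varphi(u)\neq0$, so $\tau\neq0$ by
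(\ref{tau}). Thus $F$ is not Riemannian.
\qed

\bigskip
By Theorem \ref{thm1}, these metrics must have conjugate points when the surface has
negative Euler characteristic. Their distortion is non-zero only on geodesics with
$|u|>2$, and such geodesics stay in the annulus for all time.

\end{document}
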